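\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Growth of Solutions of Golomb's Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider Golomb's nested recursion
\[
 g(n)=g(n-g(n-1))+1
\]
with arbitrary initial values.  Sunohara and Tanny conjectured that every
solution is asymptotic to \(\sqrt{2n}\).  We disprove this conjecture and
prove the law that replaces it.  Every solution has a ratio \(R\geq1\) such
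that
\[
 \limsup_{n\to\infty}\frac{g(n)}{\sqrt{2n}}=\sqrt R,
 \qquad
 \liminf_{n\to\infty}\frac{g(n)}{\sqrt{2n}}=\frac1{\sqrt R},
\]
and every rational \(R\geq1\) occurs.  An explicit word of \(21\) initial
values gives \(R=3\).  We also disprove the analogous conjecture of Alkan,
Fox, Aybar, and Akdeniz for Golomb-like systems.  The general law comes from
a monotone quantity.  The counterexamples interleave two sequences of
different sizes, each of which supplies the addresses read by the other.
\end{abstract}

\section{Introduction}

Golomb's recursion \cite{Golomb} is
\begin{equation}
\label{eq:golomb}
 g(n)=g(n-g(n-1))+1.
\end{equation}
It is obtained from Hofstadter's recurrence
\(Q(n)=Q(n-Q(n-1))+Q(n-Q(n-2))\) \cite{Hofstadter} by replacing the second
nested term with a constant.  The initial value \(g(1)=1\) generates
\[
 1,\ 2,2,\ 3,3,3,\ 4,4,4,4,\ \ldots,
\]
which is OEIS A002024 \cite{OEIS} and is asymptotic to \(\sqrt{2n}\).  Tree
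interpretations of this solution, and of particular solutions of more general
recursions, appear in \cite{IKT,IRT}.  Mantovanelli showed that it survives
when the nested term is replaced by an average of several such terms
\cite{Mantovanelli}.

Other initial values give solutions that need not be monotone.  Sunohara and
Tanny studied the space of all solutions \cite{ST}.  They gave an algorithm
that decides whether given initial values generate a solution.  They also
showed that, up to a natural equivalence, only one solution has all its late
differences in \(\{0,1\}\).  They conjectured that every solution satisfies
\begin{equation}
\label{eq:conjecture}
 g(n)\sim\sqrt{2n}.
\end{equation}

Alkan, Fox, Aybar, and Akdeniz met a coupled form of \eqref{eq:golomb} inside
solutions of Hofstadter's \(V\)-recurrence \cite{AFAA}.  Their
\emph{Golomb-like systems} are
\[
 f(n)=h(n-h(n-1)-c_f)+d_f,
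 \qquad
 h(n)=f(n-f(n)-c_h)+d_h,
\]
with integer parameters and \(d_f+d_h>0\).  By analogy with
\eqref{eq:conjecture}, they conjectured that every solution is asymptotic to
\(\sqrt{(d_f+d_h)n}\) \cite[Conjecture~1]{AFAA}.

We show that both conjectures are false.  A solution of \eqref{eq:golomb} can
exceed \(\sqrt{2n}\) by an arbitrarily large constant factor on half of the
integers.  What holds for every solution is a reciprocal law: the geometric
mean of its upper and lower envelopes is asymptotic to \(\sqrt{2n}\).

The idea of building a solution of a nested recurrence from interleaved
sequences of different sizes goes back to Golomb \cite{Golomb} and was
developed by Ruskey and by Fox \cite{Ruskey,Fox}.  There the sequences occupy
fixed residue classes and satisfy linear recurrences.  Here both have order
\(\sqrt n\), and they exchange parity classes infinitely often.  Celaya and
Ruskey used the terms of a nested recurrence as stored data and addresses
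\cite{CR}, a point of view that we take in Section~\ref{sec:rational}.  For
linearly growing solutions of his averaged recursion, Mantovanelli bounds the
lower and upper limits against each other \cite[Section~4]{Mantovanelli}.
Section~\ref{sec:envelopes} makes a comparison of this kind on the square-root
scale.  All proofs below are self-contained.

Throughout, a \emph{solution} is a sequence of integers \((g(n))_{n\geq1}\),
together with an integer \(N\geq1\), such that \(1\leq n-g(n-1)<n\) and
\eqref{eq:golomb} hold for all \(n>N\).  Its \emph{initial word} is
\(g(1),\ldots,g(N)\).  The position \(n-g(n-1)\) is the \emph{parent} of
\(n\).

\subsection{Main theorem}

The upper and lower envelopes of a solution are
\[
 U(n)=\max_{j\leq n}g(j),
 \qquad
 L(n)=\min_{j\geq n}g(j).
\]

\begin{theorem}
\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every solution \(g\) of \eqref{eq:golomb}, there is a real number
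\(R=R(g)\geq1\) such that \(U(n)\sim\sqrt{2Rn}\) and \(L(n)\sim\sqrt{2n/R}\).
In particular,
\[
 \limsup_{n\to\infty}\frac{g(n)}{\sqrt{2n}}=\sqrt R,
 \qquad
 \liminf_{n\to\infty}\frac{g(n)}{\sqrt{2n}}=\frac1{\sqrt R}.
\]
If the initial word has minimum \(\mu\geq1\) and maximum \(M\), then
\(R\leq(M+1)/\mu\).

\item For every solution,
\[
 R(g)=\limsup_{n\to\infty}\frac{g(n)}{g(n-1)}
     =\limsup_{n\to\infty}\frac{g(n-1)}{g(n)}.
\]

\item For every rational \(R>1\), there is a solution in positive integers
such that \(g(n)\sim\sqrt{2Rn}\) along a set of density \(1/2\), and
\(g(n)\sim\sqrt{2n/R}\) along its complement.  For \(R=3\), one may take the
initial word
\begin{equation}
\label{eq:word}
 17,5,19,7,19,7,18,\quad 18,5,20,7,20,7,19,\quad 19,5,21,7,21,7,20.
\end{equation}

\item The Golomb-like system
\begin{equation}
\label{eq:system}
 f(n)=h(n-h(n-1)),
 \qquad
 h(n)=f(n-f(n))+2
\end{equation}
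has a solution in positive integers for which each of \(f(n)/\sqrt{2n}\) and
\(h(n)/\sqrt{2n}\) has exactly the two limit points \(\sqrt3\) and
\(1/\sqrt3\).
\end{enumerate}
\end{theorem}

The solutions in item (iii) do not satisfy \eqref{eq:conjecture} along any
subsequence.  The system \eqref{eq:system} is the one treated, with other
initial values, in \cite[Proposition~2]{AFAA}.  We do not know whether
\(R(g)\) can be irrational.

\subsection{Proof outline}

A term exceeds the term at its parent by one, and the distance to the parent
is itself a term.  So the upper envelope needs at least about \(L\) positions
to gain one unit, and the lower envelope needs at most about \(U\).  The exact
forms of these two statements show that a slight modification of \(U/L\) is
nonincreasing.  Its limit is \(R\), and summation gives both envelopes.

Both bounds are attained if small and big terms alternate, with each big term
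reading a big term at a small distance and each small term reading a small
term at a big distance.  We arrange such terms in rows.  For \(R=b/a\), a big
term reads \(a\) rows back and a small term reads \(b\) rows back.

The difficulty is parity.  Since the increment in \eqref{eq:golomb} is one,
the rows have both even and odd lengths, and the alternation must break at
some of their boundaries.  For \(R=3\), the break creates one incorrect term,
which we arrange never to be the parent of another.  For general \(R\), a
block of bounded length at the end of each row stores a periodic schedule of
addresses.  The schedule supplies the correct first term of the next row.

\subsection{A running example}

The solution generated by \eqref{eq:word} begins as follows.  It is read row
by row, and the rows are aligned at their right ends.
\[
\begin{array}{c|rrrrrrrrr}
 t=0&  & &17&5&19&7&19&7&18\\
 t=1&  & &18&5&20&7&20&7&19\\
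 t=2&  & &19&5&21&7&21&7&20\\ \hline
 t=3&  &6&22&6&22&8&22&8&21\\
 t=4&  &6&23&6&23&8&23&8&22\\
 t=5&  &6&24&6&24&8&24&8&23\\
 t=6&23&7&25&7&25&9&25&9&24
\end{array}
\]
Row \(6\) has length \(9\), and rows \(4,5,6\) have total length \(25\).  In
row \(6\), a term that follows a \(9\) therefore reads the term just above it.
A term that follows a \(25\) reads the term three rows above it.  After a
\(7\) or a \(23\), the reading is displaced two columns to the right.  The big
terms gain one unit per row, and the small terms gain one unit per three rows.
The initial \(23\) is the incorrect term mentioned above.
Proposition~\ref{prop:three} proves that this pattern persists.

\section{Envelopes}
\label{sec:envelopes}

Fix a solution \(g\) whose initial word has length \(N\) and maximum \(M\).
The condition on parents gives \(g(n)\geq1\) for \(n\geq N\).

\subsection{First and last passages}

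No value is taken infinitely often.
\begin{lemma}
\label{lem:infinity}
One has \(U(n)\leq U(n-1)+1\) for \(n>N\), and \(g(n)\to\infty\).
\end{lemma}

\begin{proof}
The inequality is immediate from \eqref{eq:golomb}.  It shows that
\(n-U(n)\) is nondecreasing for \(n\geq N\).  Suppose that this sequence is
eventually equal to a constant \(C\).  Then \(U\) increases at every late
step, so \(g(n)=n-C\) for large \(n\).  The parent of every large \(n\) is
then \(C+1\), and \(g\) is eventually constant.  This is a contradiction.

Hence the parents \(n-g(n-1)\geq n-U(n-1)\) tend to infinity.  By
\eqref{eq:golomb}, the number \(\lambda=\liminf g(n)\in[1,\infty]\) satisfies
\(\lambda\geq\lambda+1\).  It is therefore infinite.
\end{proof}

Define
\[
 x_k=\min\{n:g(n)\geq k\}\quad(k>M),
 \qquad
 y_k=\min\{n>N:L(n)\geq k\}\quad(k\geq1).
\]
By Lemma~\ref{lem:infinity}, these numbers exist, \(g(x_k)=k\), and
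\(N<x_{M+1}<x_{M+2}<\cdots\).  The sequence \(y_k\) is nondecreasing and
tends to infinity.  Every position \(n\geq1\) with \(g(n)<k\) satisfies
\(n<y_k\).

The gaps of the two sequences are bounded in opposite directions.
\begin{lemma}
\label{lem:gaps}
For \(k>M\),
\begin{equation}
\label{eq:x-gap}
 x_{k+1}-x_k\geq g(x_{k+1}-1).
\end{equation}
If \(k\geq1\) and \(y_{k+1}>y_k\), then
\begin{equation}
\label{eq:y-gap}
 g(y_{k+1}-1)=k,
 \qquad
 y_{k+1}-y_k\leq g(y_{k+1}-2).
\end{equation}
\end{lemma}

\begin{proof}
The parent of \(x_{k+1}\) carries the value \(k\), so it is at least \(x_k\).
This is \eqref{eq:x-gap}.

For \eqref{eq:y-gap}, put \(n=y_{k+1}-1\).  Then \(n\geq y_k>N\), and the
definitions give \(L(n)=k<L(n+1)\).  Hence \(g(n)=k\).  The parent of \(n\)
carries the value \(k-1\), so \(n-g(n-1)\leq y_k-1\).
\end{proof}

\subsection{The reciprocal law}

We interpolate the upper envelope.  Put \(u(n)=M+1\) for
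\(N<n\leq x_{M+1}\), and
\[
 u(n)=k+\frac{n-x_k}{x_{k+1}-x_k}
 \qquad(k>M,\ x_k\leq n\leq x_{k+1}).
\]
The function \(u\) is nondecreasing, and \(U(n)\leq u(n)\leq U(n)+1\) for
\(n>N\).  Write \(u_k=u(y_k)\).

The next lemma provides the monotone quantity.
\begin{lemma}
\label{lem:monotone}
For every \(k\geq1\),
\begin{equation}
\label{eq:sandwich}
 k(u_{k+1}-u_k)\leq y_{k+1}-y_k\leq u_{k+1}.
\end{equation}
The sequence \(u_k/(k-1)\), \(k\geq2\), is nonincreasing and has a limit
\(R\geq1\).
\end{lemma}

\begin{proof}
If \(j>M\) and \(x_j\leq n<x_{j+1}\), then \eqref{eq:x-gap} gives
\(x_{j+1}-x_j\geq L(n)\).  Since \(u\) is constant up to \(x_{M+1}\), it
follows that
\[
 u(n+1)-u(n)\leq\frac1{L(n)}\qquad(n>N).
\]
Summation over \(y_k\leq n<y_{k+1}\), where \(L(n)=k\), gives the left
inequality in \eqref{eq:sandwich}.  The right inequality is trivial if
\(y_{k+1}=y_k\).  Otherwise it follows from \eqref{eq:y-gap} and
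\(g(y_{k+1}-2)\leq U(y_{k+1})\leq u_{k+1}\).

The outer terms of \eqref{eq:sandwich} give \((k-1)u_{k+1}\leq ku_k\), which
is the monotonicity.  The limit is at least one because
\(u_k\geq g(y_k)\geq k\).
\end{proof}

The limit \(R\) determines both envelopes.
\begin{theorem}
\label{thm:envelopes}
One has
\[
 y_k\sim\frac{Rk^2}2,
 \qquad
 x_k\sim\frac{k^2}{2R},
 \qquad
 L(n)\sim\sqrt{2n/R},
 \qquad
 U(n)\sim\sqrt{2Rn}.
\]
If the initial word has minimum \(\mu\geq1\), then \(R\leq(M+1)/\mu\).
\end{theorem}

\begin{proof}
Summing \eqref{eq:sandwich} over \(1\leq k<K\) gives
\[
 (K-1)u_K-\sum_{k=1}^{K-1}u_k
 \leq y_K-y_1
 \leq\sum_{k=2}^{K}u_k.
\]
Since \(u_k\sim Rk\), both bounds are asymptotic to \(RK^2/2\).  This proves
the estimate for \(y_k\).

For \(y_k\leq n<y_{k+1}\), one has \(L(n)=k\) and
\(u_k-1\leq U(n)\leq u_{k+1}\).  As \(n\to\infty\), it follows that
\(n\sim RL(n)^2/2\) and \(U(n)\sim RL(n)\).  These are the two envelope
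estimates.  The identity \(U(x_k)=k\) gives the estimate for \(x_k\).

Suppose that the initial word has minimum \(\mu\geq1\).  Induction gives
\(g(n)\geq\mu+1\) for \(n>N\).  Thus \(y_{\mu+1}=N+1\) and
\(u_{\mu+1}=M+1\).  Lemma~\ref{lem:monotone} gives \(R\leq u_{\mu+1}/\mu\).
\end{proof}

\subsection{Consecutive terms}

The full ratio is approached by adjacent terms, in both orders.
\begin{theorem}
\label{thm:adjacent}
Both \(g(n)/g(n-1)\) and \(g(n-1)/g(n)\) have upper limit \(R\).
\end{theorem}

\begin{proof}
The terms \(g(n-1)\) and \(g(n)\) lie between \(L(n-1)\) and \(U(n)\).  By
Theorem~\ref{thm:envelopes}, both upper limits are at most \(R\).

Let \(R'>0\).  If \(g(n)\leq R'g(n-1)\) for all large \(n\), then
\eqref{eq:x-gap} gives \(x_{k+1}-x_k\geq(k+1)/R'\) for all large \(k\).
Since \(x_k\sim k^2/(2R)\), this forces \(R'\geq R\).  If
\(g(n-1)\leq R'g(n)\) for all large \(n\), then \eqref{eq:y-gap} gives
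\(y_{k+1}-y_k\leq R'k\) for all large \(k\).  Since \(y_k\sim Rk^2/2\), this
again forces \(R'\geq R\).
\end{proof}

We can now characterize the solutions that satisfy \eqref{eq:conjecture}.
\begin{corollary}
\label{cor:criterion}
For a solution \(g\), the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item \(g(n)\sim\sqrt{2n}\).
\item The sequence \(g(n)/\sqrt n\) converges.
\item \(\max\{g(n)-g(n-1),0\}=o(\sqrt n)\).
\item \(\max\{g(n-1)-g(n),0\}=o(\sqrt n)\).
\end{enumerate}
\end{corollary}

\begin{proof}
One has \(L\leq g\leq U\).  Since \(g(n)\to\infty\), each inequality is an
equality infinitely often.  Theorem~\ref{thm:envelopes} therefore gives
\begin{equation}
\label{eq:limits}
 \limsup_{n\to\infty}\frac{g(n)}{\sqrt{2n}}=\sqrt R,
 \qquad
 \liminf_{n\to\infty}\frac{g(n)}{\sqrt{2n}}=\frac1{\sqrt R}.
\end{equation}
So (a) and (b) are each equivalent to \(R=1\).  Clearly (a) implies (c) and
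(d).  Since \(g(n)\asymp\sqrt n\), each of (c) and (d) implies \(R=1\) by
Theorem~\ref{thm:adjacent}.
\end{proof}

A solution with \(R>1\) also has no generational structure, in the sense
described in \cite[Section~2.1]{AFAA}.  Indeed, suppose that a tail of the
integers is divided into consecutive finite intervals \(I_0,I_1,\ldots\), and
that every element of \(I_{k+1}\) has its parent in \(I_k\).  Then
\(g=k+O(1)\) on \(I_k\).  The differences of \(g\) are bounded, and hence
\(R=1\).

\section{Alternating rows}

\subsection{Notation}

Let \(E_t\) be a strictly increasing sequence of integers.  Row \(t\) consists
of the positions \(E_{t-1}<n\leq E_t\), and its length is
\(\ell_t=E_t-E_{t-1}\).  Columns are numbered from the right.  Thus the cell
\((t,i)\), where \(0\leq i<\ell_t\), is the position \(E_t-i\).  For a
sequence \(w\), we write \(w_t(i)=w(E_t-i)\).

The \emph{predecessor} of a position \(n\) is \(n-1\).  The predecessor of
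\((t,i)\) is \((t,i+1)\) if \(i\leq\ell_t-2\), and it is \((t-1,0)\) if
\(i=\ell_t-1\).

Parents are located by the following rule.
\begin{lemma}
\label{lem:read}
If the predecessor of \((t,i)\) carries the value \(E_t-E_{t-s}+k\), and if
\(0\leq i+k<\ell_{t-s}\), then the parent of \((t,i)\) is \((t-s,i+k)\).
\end{lemma}

\begin{proof}
The parent is \((E_t-i)-(E_t-E_{t-s}+k)=E_{t-s}-(i+k)\).
\end{proof}

\subsection{Ratio three}

We treat two increments at once.  Let \(c\in\{1,2\}\).  Put \(E_{-1}=0\) and,
for \(t\geq0\),
\[
 \ell_t=c\lfloor t/3\rfloor+2c+5,
 \qquad
 E_t=\ell_0+\cdots+\ell_t,
 \qquad
 B_t=ct+4c+15.
\]
For \(t\geq3\), one has
\[
 E_t-E_{t-3}=B_t,
 \qquad
 \ell_{t-3}=\ell_t-c,
 \qquad
 \ell_{t-1}\geq\ell_t-2,
 \qquad
 \ell_t\geq3c+5.
\]
Define a sequence \((w(n))_{n\geq1}\) of positive integers by
\begin{equation}
\label{eq:three}
 w_t(i)=
 \begin{cases}
 B_t-c,&i=0,\\
 B_t,&i\text{ even},\ 2\leq i\leq\ell_t-2,\\
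 B_t-2c,&i\text{ even},\ i=\ell_t-1,\\
 \ell_t,&i=1,3,\\
 \ell_t-2,&i\text{ odd},\ i\geq5.
 \end{cases}
\end{equation}
For \(c=1\), rows \(0,1,2\) form the word \eqref{eq:word}.

The first three rows generate all the others.
\begin{proposition}
\label{prop:three}
For every \(n>E_2\), the parent \(n-w(n-1)\) lies in \([1,n-1]\), and
\[
 w(n)=w(n-w(n-1))+c.
\]
Moreover, \(w(n)\sim\sqrt{6cn}\) along the even columns and
\(w(n)\sim\sqrt{2cn/3}\) along the odd columns.
\end{proposition}

\begin{proof}
Fix a cell \((t,i)\) with \(t\geq3\).  We apply Lemma~\ref{lem:read} in four
cases.

Suppose that \(i\in\{0,2\}\).  The predecessor carries \(\ell_t\), so the
parent is \((t-1,i)\).  Its value is \(w_t(i)-c\).

Suppose that \(i\) is even and \(4\leq i\leq\ell_t-2\).  The predecessor
carries \(\ell_t-2\), and \(2\leq i-2\leq\ell_{t-1}-2\).  The parent is
\((t-1,i-2)\), with value \(B_{t-1}=B_t-c\).

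Suppose that \(i\) is odd and \(i\leq\ell_t-3\).  The predecessor carries
\(B_t\), and \(i<\ell_{t-3}\).  The parent is \((t-3,i)\), with value
\(w_t(i)-c\).

There remain the column \(i=\ell_t-1\), and the column \(i=\ell_t-2\) when it
is odd.  In both cases the predecessor carries \(B_t-2c\), since
\(w_{t-1}(0)=B_{t-1}-c\).  Also \(4\leq i-2c\leq\ell_{t-3}-2\).  The parent
is therefore \((t-3,i-2c)\).  If \(i\) is odd, then \(i-2c\geq5\), and the
parent has value \(\ell_{t-3}-2=(\ell_t-2)-c\).  If \(i\) is even, then
\(i=\ell_t-1\), and the parent has value \(B_{t-3}=(B_t-2c)-c\).  This proves
the recurrence.

A position \(n\) in row \(t\) satisfies \(n\sim ct^2/6\).  The asymptotic
formulas follow from \(B_t\sim ct\) and \(\ell_t\sim ct/3\).
\end{proof}

The case \(c=1\) already disproves \eqref{eq:conjecture}.

\subsection{Golomb-like systems}

For \(c=2\), every value in \eqref{eq:three} is odd.  A nested recurrence with
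odd values separates into two coupled recurrences on the odd and even
positions.  Cloitre uses such a parity split for a perturbed Hofstadter
recurrence \cite{Cloitre}.

In our case the split produces the system \eqref{eq:system}.
\begin{corollary}
\label{cor:system}
Take \(c=2\), and put
\[
 f(n)=\frac{w(2n-1)-1}2,
 \qquad
 h(n)=\frac{w(2n)+1}2.
\]
These positive integers satisfy \eqref{eq:system} for all \(n\geq15\).  Each
of \(f(n)/\sqrt{2n}\) and \(h(n)/\sqrt{2n}\) has exactly the limit points
\(\sqrt3\) and \(1/\sqrt3\).
\end{corollary}

\begin{proof}
Here \(E_2=27\).  For \(n\geq15\), the parents of \(2n-1\) and \(2n\) are
\(2(n-h(n-1))\) and \(2(n-f(n))-1\).  By Proposition~\ref{prop:three}, they
are positive, and
\[
 2f(n)+1=2h(n-h(n-1))+1,
 \qquad
 2h(n)-1=2f(n-f(n))+3.
\]
This is \eqref{eq:system}.  The same proposition shows that
\(w(n)/(2\sqrt n)\) tends to \(\sqrt3\) along the even columns and to
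\(1/\sqrt3\) along the odd columns.  Every row has odd length, so the parity
of \(E_t\) alternates.  Each kind of column therefore contains infinitely many
odd positions and infinitely many even positions.
\end{proof}

\section{Rational ratios}
\label{sec:rational}

Fix coprime integers \(1\leq a<b\).  We construct a solution of ratio \(b/a\).
The symbols \(E_t,\ell_t,B_t,w\) are redefined for this purpose.

\subsection{Row lengths}

For \(t\in\mathbb Z\), put
\[
 E_t=\#\{(p,q)\in\mathbb Z_{\geq0}^2:ap+bq\leq t\},
 \qquad
 S_t=\left\lfloor\frac tb\right\rfloor+1,
 \qquad
 B_t=\left\lfloor\frac ta\right\rfloor+1,
\]
and \(\ell_t=E_t-E_{t-1}\).  Thus
\begin{equation}
\label{eq:growth}
 S_t=S_{t-b}+1,
 \qquad
 B_t=B_{t-a}+1.
\end{equation}

The small value \(S_t\) spans \(a\) rows, and the big value \(B_t\) spans
\(b\) rows.
\begin{lemma}
\label{lem:lengths}
For \(t\geq1\),
\begin{gather}
\label{eq:spans}
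 E_t-E_{t-a}=S_t,
 \qquad
 E_t-E_{t-b}=B_t,\\
\label{eq:lengths}
 \ell_t-\ell_{t-a}=\mathbf1_{\{b\mid t\}},
 \qquad
 \ell_t-\ell_{t-b}=\mathbf1_{\{a\mid t\}},
 \qquad
 \ell_{t+ab}=\ell_t+1.
\end{gather}
In particular, \(\ell_t\to\infty\) and \(E_t\sim t^2/(2ab)\).
\end{lemma}

\begin{proof}
The map \((p,q)\mapsto(p+1,q)\) shows that \(E_t-E_{t-a}\) counts the pairs
with \(p=0\).  For \(t\geq0\), their number is \(S_t\).  The second identity
in \eqref{eq:spans} is symmetric.  Taking differences in \(t\) gives the first
two identities in \eqref{eq:lengths}.  Exactly one of
\(t+a,t+2a,\ldots,t+ba\) is divisible by \(b\), which gives the third.  Hence
\(\ell_t=t/(ab)+O(1)\), and summation gives the estimate for \(E_t\).
\end{proof}

\subsection{Offsets}

Put \(m=8a\).  Define \(\alpha_t\) and \(\beta_t\) by
\begin{equation}
\label{eq:alpha-beta}
 S_{t-a}+1=S_t+\alpha_t,
 \qquad
 S_{t-a-1}+1=S_t+\beta_t.
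\end{equation}
Both sequences have period \(b\).  Since \(a+1\leq b\), their values lie in
\(\{0,1\}\).  For \(t\geq0\), define the schedule
\begin{equation}
\label{eq:schedule}
 \omega_t=
 \begin{cases}
 m+4,&\ell_{t+1}\text{ even},\\
 0,&\ell_{t+1}\text{ odd and }b\nmid t+1,\\
 -(m+3),&\ell_{t+1}\text{ odd and }b\mid t+1.
 \end{cases}
\end{equation}
By \eqref{eq:lengths}, it has period \(2ab\).  It will be stored in the columns
\[
 r_j=m+7+4j\qquad(0\leq j<2a),
\]
the last of which is \(2m+3\).  We use the cyclic convention \(r_{2a}=r_0\).

Choose \(t_0\geq1\) such that
\begin{equation}
\label{eq:long-rows}
 \ell_t\geq3m+11\qquad(t\geq t_0).
\end{equation}

\begin{definition}
\label{def:array}
A column \(i\geq0\) is \emph{small} if it is even and at most \(m\), or odd
and at least \(m+1\).  The other columns are \emph{big}.  For \(t\geq t_0\)
and \(0\leq i<\ell_t\), put
\[
 w_t(i)=
 \begin{cases}
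 S_t+e_t(i),&i\text{ small},\\
 B_t+e_t(i),&i\text{ big}.
 \end{cases}
\]
The \emph{offset} \(e_t(i)\) is zero except in the following columns, where
\(0\leq j<2a\).
\[
\begin{array}[t]{c|c}
 \text{small column }i&e_t(i)\\ \hline
 0&\omega_t\\
 m&3\alpha_t\\
 m+1&5\\
 m+3&-3\beta_{t+a+1}\\
 m+5&2\alpha_{t+a}\\
 r_j&\omega_{t+(j+1)b}\\
 \text{odd }i\geq2m+9&-2\beta_t
\end{array}
\qquad\qquad
\begin{array}[t]{c|c}
 \text{big column }i&e_t(i)\\ \hline
 1&r_0\\
 r_j+1&r_{j+1}-r_j
\end{array}
\]
A big column that is not listed is \emph{plain}.
\end{definition}

Small and big columns alternate, except that \(m\) and \(m+1\) are both small.
The columns \(r_j+1\) are the multiples of four from \(m+8\) through
\(2m+4\).  The plain columns are therefore
\begin{equation}
\label{eq:plain}
 \{3,5,\ldots,m-1\}\cup\{m+4\}\cup\{m+2,m+6,m+10,\ldots\}
 \cup\{2m+6,2m+8,\ldots\}.
\end{equation}
Every offset is at least \(-(m+3)\), and \(B_t\geq S_t\geq\ell_t\).  By
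\eqref{eq:long-rows}, all values \(w_t(i)\) are positive.

The columns \(r_j\) pass the schedule around a cycle and deliver it to column
zero.  The pair \(m,m+1\) creates plain columns of both parities.  This lets
the cell that follows a stored offset read a plain column even when that
offset is odd.

\subsection{Verification}

We first check the cells whose predecessor lies in the same row.
\begin{lemma}
\label{lem:interior}
Let \(t\geq t_0+b\) and \(0\leq i\leq\ell_t-2\).  The parent of \((t,i)\)
lies in row \(t-a\) or row \(t-b\), and its value is \(w_t(i)-1\).
\end{lemma}

\begin{proof}
Put \(i'=i+e_t(i+1)\).  In every case below, either \(0\leq i'\leq i\) or
\(0\leq i'\leq3m+6\).  By \eqref{eq:lengths} and \eqref{eq:long-rows}, the
column \(i'\) then exists in both rows \(t-a\) and \(t-b\).
Lemma~\ref{lem:read} and \eqref{eq:spans} show that the parent is
\((t-a,i')\) if \(i+1\) is small, and \((t-b,i')\) if \(i+1\) is big.

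Suppose first that \(i\) is small and \(i\neq m\).  Then \(i+1\) is big.  By
\eqref{eq:growth}, we must show that \(e_{t-b}(i')=e_t(i)\).  If \(i=0\), then
\(i'=r_0\), and \(e_{t-b}(r_0)=\omega_t\).  If \(i=r_j\), then
\(i'=r_{j+1}\), and
\[
 e_{t-b}(r_{j+1})=\omega_{t+(j+1)b}.
\]
For \(j=2a-1\), this equality uses \(\omega_t=\omega_{t+2ab}\).  For every
other \(i\), the column \(i+1\) is plain.  Then \(i'=i\), and \(e_t(i)\) has
period \(b\) in \(t\).

Suppose next that \(i=m\).  The column \(m+1\) is small and has offset five,
so the parent is \((t-a,m+5)\).  By \eqref{eq:alpha-beta}, its value is
\[
 S_{t-a}+2\alpha_t=S_t+3\alpha_t-1=w_t(m)-1.
\]

Suppose finally that \(i\) is big.  Then \(i+1\) is small.  By
\eqref{eq:growth}, we must show that \(e_{t-a}(i')=e_t(i)\).  If \(i+1\) is
not listed in Definition~\ref{def:array}, then \(i'=i\), and the offset of a
big column does not depend on \(t\).  This covers \(i=1\) and \(i=r_j+1\).
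The remaining possibilities are
\[
\begin{array}{c|c|c}
 i&e_t(i+1)&i'\\ \hline
 m-1&0,\ 3&m-1,\ \ m+2\\
 m+2&0,\ -3&m+2,\ \ m-1\\
 m+4&0,\ 2&m+4,\ \ m+6\\
 r_j-1=m+6+4j&0,\ m+4,\ -(m+3)&m+6+4j,\ \ 2m+10+4j,\ \ 4j+3\\
 \text{even }i\geq2m+8&0,\ -2&i,\ \ i-2.
\end{array}
\]
Since \(0\leq4j\leq m-4\), every \(i\) and every \(i'\) in this table belongs
to \eqref{eq:plain}.  Both offsets are therefore zero.
\end{proof}

The schedule takes care of the first cell of each row.
\begin{lemma}
\label{lem:first-cell}
Let \(t\geq t_0+b\).  The parent of \((t,\ell_t-1)\) lies in row \(t-a-1\) or
row \(t-a\), and its value is \(w_t(\ell_t-1)-1\).
\end{lemma}

\begin{proof}
The cell is the position \(E_{t-1}+1\), and its predecessor carries
\(S_{t-1}+\omega_{t-1}\).  By \eqref{eq:spans}, its parent is
\[
 E_{t-a-1}-(\omega_{t-1}-1)
 =E_{t-a}-(\ell_{t-a}-1+\omega_{t-1}).
\]

If \(\ell_t\) is even, then \(\omega_{t-1}=m+4\).  The left side is the cell
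\((t-a-1,m+3)\).  By \eqref{eq:alpha-beta}, its value is
\[
 S_{t-a-1}-3\beta_t=S_t-2\beta_t-1.
\]
This is the required value, because \(\ell_t-1\) is odd and at least \(2m+9\).

If \(\ell_t\) is odd, then \(\ell_t-1\) is plain and
\(w_t(\ell_t-1)=B_t\).  Equations \eqref{eq:lengths} and \eqref{eq:schedule}
give
\[
 \ell_{t-a}-1+\omega_{t-1}=
 \begin{cases}
 \ell_t-1,&b\nmid t,\\
 \ell_t-m-5,&b\mid t.
 \end{cases}
\]
This number is even, smaller than \(\ell_{t-a}\), and at least \(2m+6\) by
\eqref{eq:long-rows}.  The parent thus lies in a plain column of row \(t-a\).
Its value is \(B_{t-a}=B_t-1\).
\end{proof}

Concatenating the rows gives a solution of the prescribed ratio.
\begin{theorem}
\label{thm:rational}
The sequence \(g(n)=w(n+E_{t_0-1})\), \(n\geq1\), is a solution of
\eqref{eq:golomb} in positive integers.  Its initial word consists of the rows
\(t_0,\ldots,t_0+b-1\).  One has
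\[
 g(n)\sim\sqrt{2na/b}\quad\text{along the small columns},
 \qquad
 g(n)\sim\sqrt{2nb/a}\quad\text{along the big columns}.
\]
Each of these two sets of positions has density \(1/2\).
\end{theorem}

\begin{proof}
The recursion is invariant under translation of the positions.  For
\(t\geq t_0+b\), the rows \(t-a\), \(t-a-1\), and \(t-b\) all have index at
least \(t_0\).  Lemmas~\ref{lem:interior} and \ref{lem:first-cell} therefore
show that \(g\) is a solution.

By Lemma~\ref{lem:lengths}, a position \(n\) in row \(t\) satisfies
\(t\sim\sqrt{2abn}\).  The offsets are bounded, \(S_t\sim t/b\), and
\(B_t\sim t/a\).  This gives the two asymptotic formulas.  The first \(n\)
positions meet \(O(\sqrt n)\) rows, and the alternation of small and big
columns fails only once inside each row.  Each kind thus occupies
\(n/2+O(\sqrt n)\) of these positions.
\end{proof}

For these solutions, the bound \((M+1)/\mu\) of Theorem~\ref{thm:envelopes}
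tends to \(b/a\) as \(t_0\to\infty\).  That bound is therefore asymptotically
sharp.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (i) is Theorem~\ref{thm:envelopes} together with \eqref{eq:limits}.
Item (ii) is Theorem~\ref{thm:adjacent}.  The general assertion of item (iii)
is Theorem~\ref{thm:rational}.  The assertion about \eqref{eq:word} is
Proposition~\ref{prop:three} with \(c=1\), where the even columns again have
density \(1/2\).  Item (iv) is Corollary~\ref{cor:system}.
\end{proof}

There are countably many initial words.  The set of ratios \(R(g)\) is thus a
countable subset of \([1,\infty)\) that contains every rational number in this
interval.  Whether it contains an irrational number remains open.

\begin{thebibliography}{99}

\bibitem{AFAA}
A.~Alkan, N.~Fox, O.~O.~Aybar, and Z.~Akdeniz,
On some solutions to Hofstadter's \(V\)-recurrence,
arXiv:2002.03396 (2020).

\bibitem{CR}
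M.~Celaya and F.~Ruskey,
An undecidable nested recurrence relation,
in \emph{How the World Computes (CiE 2012)}, Lecture Notes in Comput.\ Sci.\
7318, Springer, 2012.

\bibitem{Cloitre}
B.~Cloitre,
The Mantovanelli-Hofstadter sequence,
arXiv:2604.06237 (2026).

\bibitem{Fox}
N.~Fox,
Finding linear-recurrent solutions to Hofstadter-like recurrences using
symbolic computation,
arXiv:1609.06342 (2016).

\bibitem{Golomb}
S.~W.~Golomb,
Discrete chaos: sequences satisfying ``strange'' recursions,
unpublished manuscript.

\bibitem{Hofstadter}
D.~R.~Hofstadter,
\emph{G\"odel, Escher, Bach: An Eternal Golden Braid},
Basic Books, 1979.

\bibitem{IKT}
A.~Isgur, V.~Kuznetsov, and S.~M.~Tanny,
A combinatorial approach for solving certain nested recursions with non-slow
solutions,
\emph{J. Difference Equ. Appl.} \textbf{19} (2013); arXiv:1202.0276.

\bibitem{IRT}
A.~Isgur, M.~Rahman, and S.~M.~Tanny,
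Solving non-homogeneous nested recursions using trees,
\emph{Ann. Comb.} \textbf{17} (2013); arXiv:1105.2351.

\bibitem{Mantovanelli}
M.~Mantovanelli,
Averaged extensions of Golomb's triangular recursion: critical invariance and
supercritical constraints,
arXiv:2605.11250 (2026).

\bibitem{OEIS}
OEIS Foundation Inc.,
\emph{The On-Line Encyclopedia of Integer Sequences},
\url{https://oeis.org}.

\bibitem{Ruskey}
F.~Ruskey,
Fibonacci meets Hofstadter,
\emph{Fibonacci Quart.} \textbf{49} (2011).

\bibitem{ST}
M.~Sunohara and S.~M.~Tanny,
On the solution space of the Golomb recursion,
\emph{J. Difference Equ. Appl.} \textbf{24} (2018).

\end{thebibliography}

\end{document}
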